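\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rN}{\mathbb{R}^{N}}
\newcommand{\rk}{\mathbb{R}^{k}}
\newcommand{\rNk}{\mathbb{R}^{N-k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CH}{\mathcal{C}_{N,k,s}}
\newcommand{\Hb}{\dot{\mathcal{H}}^{s}_{\beta}(\rN)}
\newcommand{\Ha}{\dot{\mathcal{H}}^{s,\alpha}(\rN)}
\newcommand{\nq}[1]{\|#1\|_{q,t}}

\title[Extremals for the fractional Hardy-Sobolev-Maz'ya inequality]{A Short Proof of the Existence of Extremals for the Fractional Hardy-Sobolev-Maz'ya Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

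\begin{document}

\begin{abstract}
We give a short proof of Mallick's theorem that the fractional Hardy-Sobolev-Maz'ya inequality has extremals. One argument covers every coefficient of the Hardy term, including the sharp one, and proves the inequality along the way. Its main step is to subtract from a function a partial dilate of itself. The Hardy deficit controls the full Gagliardo seminorm of this difference, while the dilation is a strict contraction for the Lebesgue norm in the inequality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the variational problem behind the equation
\begin{equation}\label{eqn}
\frac{2}{c_{N,s}}(-\Delta)^s u-\beta\frac{u}{|x'|^{2s}}=\frac{u^{q-1}}{|x'|^t}\ \text{ in }\rN,\qquad u\geq0,\quad u\in\Hb .
\end{equation}
Here $x=(x',x'')\in\rk\times\rNk$; the constant $c_{N,s}$ and the energy space $\Hb$ are recalled in Section \ref{prelim}. Our standing assumptions are
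\begin{equation}\label{range}
0<s<1,\quad 2s<k<N,\quad 0\leq t<2s,\quad q=\frac{2(N-t)}{N-2s},\quad 0\leq\beta\leq\CH .
\end{equation}
The number $\CH$ is the largest constant for which the fractional Hardy-Maz'ya inequality
\begin{equation}\label{HM}
[u]^2:=\int_{\rN}\int_{\rN}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy\geq\CH\int_{\rN}\frac{u^2}{|x'|^{2s}}\,dx
\end{equation}
holds on $\D:=C_c^{0,1}\big((\rk\setminus\{0\})\times\rNk\big)$. Equation \eqref{eqn} is the Euler-Lagrange equation of the fractional Hardy-Sobolev-Maz'ya inequality
\begin{equation}\label{HSM}
\left(\int_{\rN}\frac{|u|^{q}}{|x'|^t}\,dx\right)^{2/q}\leq C\,Q_\beta(u),\qquad Q_\beta(u):=[u]^2-\beta\int_{\rN}\frac{u^2}{|x'|^{2s}}\,dx,\quad u\in\D .
\end{equation}

For $s=1$ the inequality is due to Maz'ya \cite{Maz}. Extremals were found by Badiale and Tarantello \cite{BadTar} when $\beta=0$, by Musina \cite{Mus} below the Hardy constant, and by Tertikas and Tintarev \cite{TerTin} and Gazzini and Musina \cite{GazMus} at the Hardy constant. Lu and Tao \cite{LuTao} recently treated the higher order problem on a half space.

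For $0<s<1$ and $2\leq k\leq N-2$, both \eqref{HSM} and the existence of extremals are due to Mallick \cite{Mal}. Kijaczko and Sahu \cite{KijSah} extended the inequality to weighted $L^p$ energies and to all $1\leq k<N$. The fractional problem on a half space is studied by Musina and Nazarov \cite{MusNaz}. We will give a new proof of the following two statements. They contain Theorems 1.1 and 1.2 of \cite{Mal}, and also allow $k=N-1$, as well as $k=1$ when $s<1/2$.

\begin{thm}\label{main1}
Assume \eqref{range}. Then
\[
S_k^t(\beta):=\sup_{u\in\D\setminus\{0\}}\ Q_\beta(u)^{-q/2}\int_{\rN}\frac{|u|^q}{|x'|^t}\,dx
\]
is finite and is attained by a nonnegative function in $\Hb$. A positive multiple of this function is a weak solution of \eqref{eqn}.
\end{thm}

\begin{thm}\label{main2}
Let $s,k,t,q$ be as in \eqref{range} and let $\alpha=(k-2s)/2$. Then
\[
\kappa_k^t:=\inf_{v\in\Ha\setminus\{0\}}
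\frac{\displaystyle\int_{\rN}\int_{\rN}\frac{|v(x)-v(y)|^2}{|x-y|^{N+2s}|x'|^\alpha|y'|^\alpha}\,dx\,dy}
{\displaystyle\left(\int_{\rN}\frac{|v|^q}{|x'|^{t+\alpha q}}\,dx\right)^{2/q}}
\]
is positive and is attained. The space $\Ha$ is given in Definition \ref{spaces}.
\end{thm}

In \cite{Mal}, inequality \eqref{HSM} is deduced from a theorem of Dyda, Lehrb\"ack and V\"ah\"akangas on John domains \cite{DLV}, and existence is then proved by two different methods. For $\beta<\CH$ the energy space is $\dot H^s(\rN)$, and the proof combines the refined Sobolev inequality of Palatucci and Pisante \cite{PP} with symmetrization and the Brezis-Lieb lemma. For $\beta=\CH$ the energy space is larger, and that refined inequality does not apply. The proof then goes through Ekeland's principle, estimates for cutting off approximate solutions, an analysis of concentration, and a strict comparison with the constant for $\beta=0$. It also needs a density theorem for weighted fractional spaces.

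We keep the outline of the first method and show that it works at the endpoint too. The typical function that lies in the critical energy space but not in $\dot H^s(\rN)$ is $|x'|^{-\alpha}\phi$ with $\phi\in C_c^\infty(\rN)$. The operator
\begin{equation}\label{defT}
Tu(x',x''):=2^{\alpha}u(2x',x'')
\end{equation}
fixes $|x'|^{-\alpha}$, so the leading singularity cancels in $u-Tu$. We prove by a direct computation (Lemma \ref{key}) that
\begin{equation}\label{idea}
[u-Tu]^2\leq C\,Q_{\CH}(u)\qquad\text{and}\qquad
\int_{\rN}\frac{|u|^q}{|x'|^t}\,dx\leq C\int_{\rN}\frac{|u-Tu|^q}{|x'|^t}\,dx .
\end{equation}
Thus an estimate in $\dot H^s(\rN)$, applied to $u-Tu$, becomes an estimate for $u$ in the critical space. In this way we get a refined form of \eqref{HSM}, which gives a ball carrying a fixed amount of mass of any almost extremal function. One reflection moves this ball to the singular set, and the Brezis-Lieb lemma ends the proof. Neither the second method of \cite{Mal} nor the results of \cite{DLV,PP} are needed.

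We have not seen \eqref{idea} elsewhere. The other ideas are known. Controlling a weighted norm by differences between neighbouring scales is familiar from proofs of fractional Hardy inequalities \cite{KMP,Dyd,NS}. The ground state representation follows \cite{FLS,FS} and appears in the present setting in \cite{Mal}. The averaging in Proposition \ref{refined} is the proof of the fractional Sobolev inequality attributed to Brezis (see \cite{Pon}, and compare \cite{Hed}). The reflection is a polarization \cite{BaeTay}, and the final step is Lieb's \cite{Lieb}. All of these are proved below in the form we use. The paper \cite{Mal} also contains theorems on the decay, regularity and symmetry of solutions, which we do not revisit.

Section \ref{prelim} fixes the notation and lists the classical facts that we quote. Section \ref{ineq} proves \eqref{idea} and \eqref{HSM}, and Section \ref{exist} proves Theorems \ref{main1} and \ref{main2}.

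\section{Notations and Preliminaries}\label{prelim}

\textbf{Notations:} Functions are real valued, and integrals without a domain are over $\rN$. We write $B_r(z)$ for an open ball of $\rN$, $B_r=B_r(0)$, and
\[
\alpha=\frac{k-2s}{2}>0,\qquad 2^*=\frac{2N}{N-2s},\qquad c_{n,s}=\frac{4^{s}\,\Gamma(\frac{n+2s}{2})}{\pi^{n/2}|\Gamma(-s)|}.
\]
Note that $2<q\leq2^*$. The letters $C,c$ denote positive constants depending only on $N,k,s,t,\beta$. We put
\begin{gather*}
\nq{u}=\left(\int\frac{|u|^q}{|x'|^t}\,dx\right)^{1/q},\qquad H(u)=\int\frac{u^2}{|x'|^{2s}}\,dx,\qquad Q=Q_{\CH},\\
E(v)=\iint\frac{|v(x)-v(y)|^2\,dx\,dy}{|x-y|^{N+2s}|x'|^\alpha|y'|^\alpha},\qquad
M(u)=\sup_{z\in\rN,\ r>0}r^{-\frac{N+2s}{2}}\int_{B_r(z)}|u|\,dx .
\end{gather*}
The Lebesgue space with norm $\nq{\cdot}$ is denoted by $L^q_t$. H\"older's inequality gives $M(u)\leq C\|u\|_{L^{2^*}}$.

\subsection{Function Spaces and Weak Solutions}

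\begin{defi}\label{spaces}
The spaces $\Hb$ and $\Ha$ are the completions of $\D$ for the norms $Q_\beta^{1/2}$ and $E^{1/2}$ respectively. We keep the notation $Q_\beta$ for the extended quadratic form, and write $Q_\beta(\cdot,\cdot)$ for its bilinear form. A weak solution of \eqref{eqn} is a nonnegative $u\in\Hb$ such that $Q_\beta(u,\psi)=\int u^{q-1}\psi\,|x'|^{-t}dx$ for all $\psi\in\Hb$.
\end{defi}

Remark \ref{complete} will show that these completions are spaces of functions. We need only one approximation result, and it concerns the unweighted seminorm.

\begin{lem}\label{cutoff}
Let $u\in C_c^{0,1}(\rN)$ and $\eta_\epsilon(x)=\min\{1,(|x'|/\epsilon-1)^+\}$. Then $\eta_\epsilon u\in\D$, and $\eta_\epsilon u\to u$ as $\epsilon\to0$ with respect to each of $[\,\cdot\,]$, $H^{1/2}$, $\nq{\cdot}$ and $\|\cdot\|_{L^1}$.
\end{lem}

\begin{proof}
The function $g=(1-\eta_\epsilon)u$ is $O(1)$, its gradient is $O(1/\epsilon)$, and its support has measure $O(\epsilon^k)$. By \eqref{fourier} below and H\"older's inequality,
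\[
[g]^2\leq C\|g\|_{L^2}^{2-2s}\|\nabla g\|_{L^2}^{2s}=O(\epsilon^{k-2s}).
\]
Since $t<2s<k$, the other three limits follow by dominated convergence.
\end{proof}

\subsection{Some Known Results}\label{known}
We quote the following four facts.

\smallskip
\noindent\textbf{(A) Fourier formula} \cite[Section 3]{NPV}. For $u\in H^s(\rN)$,
\begin{equation}\label{fourier}
[u]^2=\frac{2}{c_{N,s}}\int|\xi|^{2s}|\hat u(\xi)|^2d\xi .
\end{equation}

\noindent\textbf{(B) Hardy's inequality with a point singularity} \cite{Her,FLS}. Let $k>2s$ and $\lambda=4^s\,\Gamma(\frac{k+2s}{4})^2/\Gamma(\frac{k-2s}{4})^2$. Then $\lambda$ is the best constant in
\[
\int_{\rk}|\xi'|^{2s}|\hat\varphi|^2d\xi'\geq\lambda\int_{\rk}\frac{\varphi^2}{|x'|^{2s}}\,dx',\qquad\varphi\in C_c^\infty(\rk).
\]
Moreover $w(x')=|x'|^{-\alpha}$ satisfies, for $x'\neq0$,
\begin{equation}\label{power}
(-\Delta)^sw(x')=\frac{c_{k,s}}{2}\int_{\rk}\frac{2w(x')-w(x'+z')-w(x'-z')}{|z'|^{k+2s}}\,dz'=\lambda\frac{w(x')}{|x'|^{2s}} .
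\end{equation}

\noindent\textbf{(C) Rellich's theorem} \cite[Theorem 7.1]{NPV}. The embedding of $H^s(B_R)$ in $L^2(B_R)$ is compact.

\smallskip
\noindent\textbf{(D) Brezis-Lieb lemma} \cite{BL}. If $u_m$ is bounded in $L^q_t$ and $u_m\to u$ a.e., then $\nq{u_m}^q-\nq{u_m-u}^q\to\nq{u}^q$.

\section{Fractional Hardy-Maz'ya and Hardy-Sobolev-Maz'ya Inequalities}\label{ineq}

\subsection{Ground State Representation}
The next identity is known \cite{FS,Mal,KijSah}. We include its derivation from (B).

\begin{prop}\label{gsr}
We have $\CH=2\lambda/c_{N,s}$, and for every $u\in\D$,
\begin{equation}\label{GS}
Q(u)=[u]^2-\CH H(u)=E(|x'|^\alpha u).
\end{equation}
\end{prop}

\begin{proof}
Regard $w=|x'|^{-\alpha}$ as a function on $\rN$ and write $u=wv$. Then
\[
|u(x)-u(y)|^2=w(x)w(y)|v(x)-v(y)|^2+\big(w(x)-w(y)\big)\big((wv^2)(x)-(wv^2)(y)\big).
\]
Integrate against $|x-y|^{-N-2s}$ over $\{|x-y|>\epsilon\}$. By symmetry, the last term contributes $\int wv^2V_\epsilon\,dx$, where
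\[
V_\epsilon(x)=\int_{|z|>\epsilon}\frac{2w(x)-w(x+z)-w(x-z)}{|z|^{N+2s}}\,dz .
\]
Since $w$ is smooth near $\operatorname{supp}u$ and $0<\alpha<k$, the integral with $\epsilon=0$ converges absolutely, uniformly for $x\in\operatorname{supp}u$. We evaluate it by \eqref{power} and
\[
\int_{\rNk}|z|^{-N-2s}dz''=\frac{c_{k,s}}{c_{N,s}}\,|z'|^{-k-2s},
\]
and find $V_0=\Lambda|x'|^{-2s}w$ with $\Lambda=2\lambda/c_{N,s}$. Hence $[u]^2=E(v)+\Lambda H(u)$, and in particular $\CH\geq\Lambda$.

By Lemma \ref{cutoff}, we may test \eqref{HM} with $\varphi(x')R^{-(N-k)/2}\psi(x''/R)$, where $\varphi,\psi$ are smooth with compact support and $\|\psi\|_{L^2}=1$. Using \eqref{fourier} and $|\xi|^{2s}\leq|\xi'|^{2s}+|\xi''|^{2s}$ we get
\[
\CH\int_{\rk}\frac{\varphi^2}{|x'|^{2s}}\,dx'\leq\frac{2}{c_{N,s}}\int_{\rk}|\xi'|^{2s}|\hat\varphi|^2d\xi'+O(R^{-2s}).
\]
Let $R\to\infty$. The optimality of $\lambda$ gives $\CH\leq\Lambda$.
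\end{proof}

\subsection{A Partial Dilation}
The following lemma is the main step of the paper.

\begin{lem}\label{key}
Let $u\in\D$ and $h=u-Tu$, with $T$ as in \eqref{defT}. Then $h\in\D$ and
\[
\textup{(i)}\ \ [h]^2+H(h)\leq C\,Q(u),\qquad
\textup{(ii)}\ \ \nq{u}\leq C\nq{h},\qquad
\textup{(iii)}\ \ M(h)\leq C\,M(u).
\]
\end{lem}

\begin{proof}
Write $Ax=(2x',x'')$, so that $Tu=2^\alpha u\circ A\in\D$.

(i) Let $v=|x'|^\alpha u$. Then $|x'|^\alpha h=v-v\circ A$. By \eqref{GS} and $2\alpha+2s=k$,
\[
Q(u)=E(v),\qquad [h]^2=E(v-v\circ A)+\CH H(h),\qquad H(h)=\int\frac{|v(x)-v(Ax)|^2}{|x'|^k}\,dx .
\]
Since $|Ax-Ay|\leq2|x-y|$, a change of variables gives $E(v\circ A)\leq2^{N-k}E(v)$. So $E(v-v\circ A)\leq CE(v)$, and it remains to bound $H(h)$. Put
\[
e(z)=\int\frac{|v(z)-v(y)|^2}{|z-y|^{N+2s}|z'|^\alpha|y'|^\alpha}\,dy,\qquad\text{so that}\quad\int e(z)\,dz=E(v).
\]
Fix $x$ with $x'\neq0$ and let $B=B_{|x'|}(x)$. If $y\in B$ and $z\in\{x,Ax\}$, then each of $|z-y|$, $|z'|$, $|y'|$ is at most $2|x'|$. The denominator in $e(z)$ is therefore at most $(2|x'|)^{N+k}$, and
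\begin{align*}
|v(x)-v(Ax)|^2&\leq\frac{2}{|B|}\int_B\Big(|v(x)-v(y)|^2+|v(Ax)-v(y)|^2\Big)dy\\
&\leq C|x'|^k\big(e(x)+e(Ax)\big).
\end{align*}
Dividing by $|x'|^k$ and integrating, we obtain $H(h)\leq CE(v)$.

(ii) A change of variables gives $\nq{Tu}=\rho\nq{u}$, where
\[
\rho^q=2^{\alpha q+t-k}=2^{-(N-k)(q-2)/2}<1,
\]
because $t=N-q(N-2s)/2$, $k<N$ and $q>2$. Hence $\nq{h}\geq(1-\rho)\nq{u}$.

(iii) Since $A(B_r(z))\subset B_{2r}(Az)$, we have $M(Tu)\leq CM(u)$.
\end{proof}

\subsection{A Refined Hardy-Sobolev-Maz'ya Inequality}
We now obtain an inequality of the type proved in \cite{PP}, with the sharp Hardy deficit $Q(u)$ in place of $[u]^2$.

\begin{prop}\label{refined}
For every $u\in\D$,
\begin{equation}\label{RHSM}
\nq{u}^q\leq C\,Q(u)\,M(u)^{q-2}.
\end{equation}
Consequently \eqref{HSM} holds.
\end{prop}

\begin{proof}
Let $u\not\equiv0$ and $h=u-Tu$. Then $h\not\equiv0$ by Lemma \ref{key}(ii), so
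\[
G(x):=\left(\int\frac{|h(x)-h(y)|^2}{|x-y|^{N+2s}}\,dy\right)^{1/2}
\]
is positive and finite for every $x$. Average $|h(x)|\leq|h(x)-h(y)|+|h(y)|$ over $y\in B_r(x)$. By the Cauchy-Schwarz inequality,
\[
|h(x)|\leq Cr^s\big(G(x)+r^{-N/2}M(h)\big).
\]
The choice $r^{N/2}=M(h)/G(x)$ yields $|h(x)|^{2^*}\leq C\,G(x)^2M(h)^{2^*-2}$, and so
\[
\int|h|^{2^*}dx\leq C\,[h]^2M(h)^{2^*-2}.
\]
Let $\theta=t/(2s)\in[0,1)$, so that $q=2\theta+2^*(1-\theta)$. By H\"older's inequality,
\[
\nq{h}^q\leq H(h)^\theta\left(\int|h|^{2^*}dx\right)^{1-\theta}\leq C\big([h]^2+H(h)\big)M(h)^{q-2}.
\]
The three parts of Lemma \ref{key} turn this into \eqref{RHSM}.

Since $M(u)\leq C\|u\|_{L^{2^*}}$, the case $t=0$ of \eqref{RHSM} gives $M(u)^2\leq CQ(u)$. Inserting this in \eqref{RHSM} we get $\nq{u}^2\leq CQ(u)\leq CQ_\beta(u)$, which is \eqref{HSM}.
\end{proof}

\begin{rem}\label{complete}
By \eqref{GS}, on $\D$ we have
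\begin{equation}\label{GSbeta}
Q_\beta(u)=E(|x'|^\alpha u)+(\CH-\beta)H(u).
\end{equation}
The right hand side is a sum of integrals of nonnegative functions, and makes sense for every measurable $u$. If $u_m\in\D$ is a Cauchy sequence for $Q_\beta$, then by \eqref{HSM} it converges to some $u$ in $L^q_t$, and a.e.\ along a subsequence. With $Q_\beta$ read as in \eqref{GSbeta}, Fatou's lemma gives $Q_\beta(u_m-u)\leq\sup_{j\geq m}Q_\beta(u_m-u_j)\to0$. Thus $\Hb$ is a Hilbert space of functions, continuously embedded in $L^q_t$, on which \eqref{GSbeta} holds. For $\beta<\CH$ it equals $\dot H^s(\rN)$, by \eqref{HM} and Lemma \ref{cutoff}. For $\beta=\CH$, the bijection $u\mapsto|x'|^\alpha u$ of $\D$ extends to an isometry of $\Hb$ onto $\Ha$.
\end{rem}

\section{Existence of Solution}\label{exist}

\subsection{Moving a Ball to the Singular Set}
Translations in $x'$ are not symmetries of the problem. A single polarization takes their place.

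\begin{lem}\label{move}
For every $u\in\D$ there is a nonnegative $\tilde u\in C_c^{0,1}(\rN)$ with
\[
Q_\beta(\tilde u)\leq Q_\beta(u),\qquad\nq{\tilde u}\geq\nq{u},\qquad\int_{B_1}\tilde u\,dx\geq\tfrac12M(u).
\]
\end{lem}

\begin{proof}
Replacing $u$ by $|u|$ does not increase $[u]$, so let $u\geq0$. The maps $u\mapsto r^{(N-2s)/2}u(rx',rx''+z'')$ preserve $Q_\beta$, $\nq{\cdot}$ and $M$. After applying one of them, we may assume that
\[
\int_{B_1(z)}u\,dx\geq\tfrac12M(u)\qquad\text{for some }z=(z',0).
\]
If $z=0$, take $\tilde u=u$. Otherwise let $P=\{x:|x|<|x-z|\}$, and let $\sigma$ be the reflection in $\partial P$, which exchanges $0$ and $z$. Define
\[
\tilde u=\max\{u,u\circ\sigma\}\ \text{ on }P,\qquad\tilde u=\min\{u,u\circ\sigma\}\ \text{ on }\rN\setminus P .
\]
This function is nonnegative, Lipschitz and compactly supported.

On each pair $\{x,\sigma x\}$ the functions $u$, $u\circ\sigma$ and $\tilde u$ take the same two values, and $\tilde u$ takes the larger one in $P$. So if $p\geq1$ and $W\geq W\circ\sigma\geq0$ on $P$, then
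\[
\int\tilde u^pW\,dx\geq\max\left\{\int u^pW\,dx,\ \int(u\circ\sigma)^pW\,dx\right\}.
\]
For $x\in P$ we have $|x|<|\sigma x|$ and $x''=(\sigma x)''$, hence also $|x'|<|(\sigma x)'|$. We may therefore take for $W$ each of $|x'|^{-2s}$, $|x'|^{-t}$ and $\chi_{B_1}$. This gives
\[
H(\tilde u)\geq H(u),\qquad\nq{\tilde u}\geq\nq{u},\qquad\int_{B_1}\tilde u\,dx\geq\int_{B_1(z)}u\,dx .
\]

As $\beta\geq0$, it remains to check that $[\tilde u]\leq[u]$. Write $u=a+b$ with $a$ even and $b$ odd under $\sigma$. Then $\tilde u=a+\tilde b$, where $\tilde b$ is odd and equals $|b|$ on $P$. Even and odd functions are orthogonal for $[\,\cdot\,]$, so
\[
[u]^2=[a]^2+2\int_P\int_P\left(\frac{|b(x)-b(y)|^2}{|x-y|^{N+2s}}+\frac{|b(x)+b(y)|^2}{|x-\sigma y|^{N+2s}}\right)dx\,dy,
\]
and the same holds for $\tilde u$ with $|b|$ in place of $b$. Thus $[u]^2-[\tilde u]^2$ equals
\[
4\int_P\int_P\big(|b(x)b(y)|-b(x)b(y)\big)\left(\frac{1}{|x-y|^{N+2s}}-\frac{1}{|x-\sigma y|^{N+2s}}\right)dx\,dy .
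\]
This is nonnegative, since $|x-y|\leq|x-\sigma y|$ for $x,y\in P$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\begin{proof}
Let $\mu=\inf\{Q_\beta(u):u\in\D,\ \nq{u}=1\}$. By Proposition \ref{refined}, $\mu>0$, and $S_k^t(\beta)=\mu^{-q/2}$ is finite. By density,
\begin{equation}\label{mu}
Q_\beta(u)\geq\mu\nq{u}^2\qquad\text{for all }u\in\Hb .
\end{equation}
Along a minimizing sequence for $\mu$ the deficit $Q\leq Q_\beta$ is bounded, so $M$ stays away from zero by \eqref{RHSM}. Apply Lemma \ref{move} to each term, and then Lemma \ref{cutoff} with $\epsilon$ small enough. We obtain nonnegative $u_m\in\D$ with
\[
Q_\beta(u_m)\leq\mu+o(1),\qquad\nq{u_m}\geq1-o(1),\qquad\int_{B_1}u_m\,dx\geq c>0 .
\]
By \eqref{mu}, $\nq{u_m}\to1$ and $Q_\beta(u_m)\to\mu$.

Along a subsequence, $u_m\rightharpoonup u$ in $\Hb$, hence in $L^q_t$. Integration over $B_1$ is a bounded functional on $L^q_t$, so $\int_{B_1}u\,dx\geq c$ and $u\neq0$. For each $R$ the functions $v_m=|x'|^\alpha u_m$ are bounded in $L^2(B_R)$, and by \eqref{GS}
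\[
\int_{B_R}\int_{B_R}\frac{|v_m(x)-v_m(y)|^2}{|x-y|^{N+2s}}\,dx\,dy\leq R^{2\alpha}E(v_m)\leq R^{2\alpha}Q_\beta(u_m).
\]
By (C), a further subsequence of $u_m$ converges a.e. The limit agrees with the weak limit $u$, and so $u\geq0$.

Put $\tau=\nq{u}^q\in(0,1]$. By (D), $\nq{u_m-u}^q\to1-\tau$. Weak convergence and \eqref{mu} now give
\[
\mu=Q_\beta(u)+\lim_{m\to\infty}Q_\beta(u_m-u)\geq\mu\big(\tau^{2/q}+(1-\tau)^{2/q}\big).
\]
Since $2/q<1$ and $\tau>0$, this forces $\tau=1$ and $Q_\beta(u)=\mu$. Thus $u$ attains $S_k^t(\beta)$.

Finally, $u$ gives equality in \eqref{mu}, so $Q_\beta(u,\psi)=\mu\int u^{q-1}\psi\,|x'|^{-t}dx$ for all $\psi\in\Hb$. Hence $\mu^{1/(q-2)}u$ is a weak solution of \eqref{eqn}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
\begin{proof}
Take $\beta=\CH$. By Remark \ref{complete}, $u\mapsto v=|x'|^\alpha u$ maps $\Hb$ onto $\Ha$, with $E(v)=Q_\beta(u)$ and $\int|v|^q|x'|^{-t-\alpha q}dx=\nq{u}^q$. Therefore $\kappa_k^t=\mu>0$, and the infimum is attained at $|x'|^\alpha u$, where $u$ is the extremal of Theorem \ref{main1}.
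\end{proof}

\end{document}
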